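\documentclass[aps,prd,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{result}{Result}
\newcommand{\ash}{\alpha_{\text{sh}}}
\newcommand{\asil}{\alpha_{\text{sil}}}
\newcommand{\Ms}{\mathcal{M}}

\begin{document}

\title{Silhouette and mass of a wormhole with an arbitrary throat profile}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ishkaeva and Sushkov found numerically that a wormhole can have the shadow or silhouette radius of a Schwarzschild black hole of equal mass. We determine when the whole silhouettes coincide, for static, spherically symmetric, asymptotically flat metrics and without field equations. An inclined observer always sees a strictly convex silhouette with exactly one axis of symmetry. Any arc of it fixes the inclination, the center of the image, and the photon potential up to rearrangement. It follows that a wormhole can share an arc with a black hole of lensing mass $M$ and surface gravity $\kappa$ only if its own lensing mass is $M+1/(2\kappa)$, which is $3M$ in the Schwarzschild case. This obstruction is sharp. Every throat profile admits a redshift function that reproduces a Schwarzschild shadow and silhouette exactly at all inclinations, and we give an example in closed form. At equal mass, any finite set of points of the silhouette can still be matched. Finally, we show that the energy shift in one image of a differentially rotating thin disk removes the remaining degeneracy: it yields both metric functions and the velocity of the flow.
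\end{abstract}

\maketitle

\section{Introduction}

A traversable wormhole \cite{MorrisThorne} has a throat where a black hole has an event horizon, yet the two can bend light in nearly the same way. Horizon-scale imaging \cite{EHT} has made it worthwhile to ask which features of an image can tell them apart.

Two dark features are available. The \textit{shadow} is the set of directions of captured rays. In spherical symmetry it carries one number, so different geometries easily cast the same shadow \cite{Lima}. The Damour--Solodukhin wormhole \cite{DS}, for instance, has exactly the Schwarzschild shadow over a range of its parameter \cite{Alencar}. The \textit{silhouette} \cite{Dokuchaev}, or inner shadow \cite{Chael}, is bounded by the direct image of the equator of the horizon or throat. For an inclined observer its edge is not a circle, and it carries much more information.

Ishkaeva and Sushkov \cite{IS}, continuing Ref.~\cite{IS23}, computed the radii of both features for a three-parameter family of wormholes. They found that each radius can equal that of a Schwarzschild black hole of the same mass, and proposed the energy shift of an accretion disk as a way to separate the objects. Other studies recover parameters from images within a chosen model: the Schwarzschild metric \cite{Hioki}, the Kerr and Reissner--Nordstr\"om metrics \cite{Chael,Kearns}, or parametrized deformations \cite{Lara,Urso}. Abel inversion has been applied to the deflection of scattered rays \cite{Ghosh}, whereas the silhouette is formed by captured ones. We are not aware of an earlier classification of metrics with equal silhouettes.

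In this paper we give that classification. Its main consequence is that a wormhole and a black hole can have an arc of the silhouette in common only if
\begin{equation}
m_L^{\rm WH}=m_L^{\rm BH}+\frac{1}{2\kappa},
\label{main}
\end{equation}
where $m_L$ is the mass measured by weak lensing and $\kappa$ is the surface gravity. The inclinations, centers and orientations of the two images need not be known. We then construct wormholes that realize Eq.~(\ref{main}), and prove that the energy shift determines what the silhouette leaves free.

One ingredient is classical. In seismology, travel times are known to leave a rearrangement ambiguity in a layered medium \cite{Gerver}, and for rays without turning points the inversion is an ill-conditioned moment problem \cite{Baek}. Our passage from the swept angle to the distribution of the potential is of this type. The new steps are the recovery of the swept angle from a curve whose center and inclination are unknown, the relation (\ref{main}), the wormholes realizing it, and the inversion of the energy shift.

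Section~\ref{sec:general} treats a general metric and derives the shape of the silhouette, the classification, the mass relation and the inversion formulas. Section~\ref{sec:twins} constructs wormholes with a black hole silhouette and compares them with the Schwarzschild case. Section~\ref{sec:concl} contains the conclusions. We use geometrized units.

\section{General framework: silhouettes of throats and horizons}
\label{sec:general}

\subsection{Metric and masses}

We describe the observer's side $u\ge0$ of the object by
\begin{equation}
ds^2=-N^2(u)\,dt^2+du^2+r^2(u)\,d\Omega^2 .
\label{metric}
\end{equation}
The functions $N$ and $r$ are smooth for $u\ge0$, with $r>0$ everywhere and $N>0$ for $u>0$. As $u\to\infty$ we require $r\to\infty$ and
\begin{equation}
N=1-\frac{m}{r}+O(r^{-2}),\qquad r'=1-\frac{m_A}{r}+O(r^{-2}).
\label{flat}
\end{equation}
Here $m$ is the Keplerian mass and $m_A$ the ADM mass. The weak deflection angle at impact parameter $b$ is $4m_L/b$, where
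\begin{equation}
m_L=\tfrac12(m+m_A)
\end{equation}
is the lensing mass. For the Schwarzschild metric the three masses agree, while the wormholes of Ref.~\cite{IS} have $m_A=0$.

The surface $u=0$ is of one of two kinds:
\begin{itemize}
\item[(i)] a \textit{throat}, across which the metric extends smoothly, with $r$ minimal at $u=0$, $N(0)>0$ and $N'(0)\ge0$;
\item[(ii)] a nondegenerate \textit{horizon}, with $N(0)=0$ and $N'(0)=\kappa>0$.
\end{itemize}
Every reflection-symmetric wormhole has $N'(0)=0$. Throats with $N'(0)<0$ and degenerate horizons are discussed in Sec.~\ref{sec:mass}. We impose no energy condition and allow any number of photon spheres.

It is convenient to use the coordinate and the potential
\begin{equation}
x(u)=\int_0^u\frac{d\tilde u}{r(\tilde u)},\qquad V=\frac{N}{r}.
\end{equation}
By Eq.~(\ref{flat}), $dx/dr=r^{-1}+m_Ar^{-2}+O(r^{-3})$ at large $r$. Hence $x=\ln(r/\rho)-m_A/r+O(r^{-2})$ for some constant $\rho>0$, and
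\begin{equation}
r=\rho e^x+m_A+O(e^{-x}),\qquad \frac1V=\rho e^x+2m_L+O(e^{-x}).
\label{Vinf}
\end{equation}
Since $\rho e^x$ is the isotropic radial coordinate, $\rho$ is the isotropic radius of the throat or horizon. In both cases (i) and (ii), $dV/dx=N'(0)\ge0$ at $x=0$.

\subsection{Photon trajectories and the shadow}

A photon of unit energy and total angular momentum $b$ moves in a plane, with $\dot u^2=N^{-2}-b^2/r^2$ and angular velocity $b/r^2$. The angle it sweeps per unit of $x$ is therefore $f(bV)$, where
\begin{equation}
f(z)=\frac{z}{\sqrt{1-z^2}} .
\end{equation}
We count rays that reach $u=0$ as dark. The shadow radius is then $\ash=1/\max_{x\ge0}V$, and a ray with $b<\ash$ sweeps the total angle
\begin{equation}
\Phi(b)=\int_0^\infty f\bigl(bV(x)\bigr)\,dx .
\label{Phi}
\end{equation}
This function is odd and analytic for $|b|<\ash$, and $\Phi'>0$. Because $dV/dx\ge0$ at $x=0$, any point $x_0$ of the global maximum of $V$ is a critical point. Thus $1-\ash^2V^2=O((x-x_0)^2)$, and $\Phi\to\infty$ as $b\to\ash$ by monotone convergence. In particular,
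\begin{equation}
\Phi(\asil)=\pi
\end{equation}
has a unique solution. This is the silhouette radius of Ref.~\cite{IS}.\footnote{The silhouette integrals in Ref.~\cite{IS} are printed with $N^2$ under the square root. The radial equation of that paper gives $N^{-2}$, which we use.}

The angle $\Phi$ depends on the metric only through the distribution function
\begin{equation}
D(v)=\text{length of }\{x>0:\ V(x)>v\},\qquad v>0 .
\end{equation}
Indeed, writing $f(bV)=\int_0^V b\,(1-b^2v^2)^{-3/2}dv$ and changing the order of integration, we get
\begin{equation}
\Phi(b)=\int_0^{1/\ash}\frac{b\,D(v)\,dv}{(1-b^2v^2)^{3/2}} .
\label{PhiD}
\end{equation}

We need $D$ at small $v$. By Eq.~(\ref{Vinf}), every point of the far zone at which $V=v$ satisfies
\[
x=-\ln(\rho v)-2m_Lv+O(v^2).
\]
Beyond the last such point, $V<v$. For a wormhole, $V>v$ everywhere before the first one. For a black hole, $V=\kappa x+O(x^2)$ near the horizon, so an interval of length $v/\kappa+O(v^2)$ must be removed. Consequently
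\begin{equation}
D(v)=-\ln(\rho v)-2\Ms v+O(v^2),\qquad
\Ms=\begin{cases} m_L & \text{(throat)},\\[1mm] m_L+\dfrac{1}{2\kappa} & \text{(horizon)}.\end{cases}
\label{Dsmall}
\end{equation}
The potential is small both far away and next to a horizon, and $D$ does not distinguish the two regions. This is the origin of Eq.~(\ref{main}). It remains to show that $\Ms$ can be read from the silhouette.

\subsection{Shape of the silhouette}
\label{sec:shape}

Let the observer be at infinity, at inclination $0<\theta_o<\pi/2$ to the axis of an equatorial disk. Write the celestial coordinates as $(\alpha,\beta)=b(\cos\chi,\sin\chi)$. A ray traced backward through an angle $\psi$ has $\cos\theta=\cos\theta_o\cos\psi+\sin\theta_o\sin\chi\sin\psi$. It first meets the equatorial plane at \cite{Luminet}
\begin{equation}
\psi(\chi)=\frac\pi2+\arctan(\tan\theta_o\sin\chi)\in(0,\pi).
\label{psi}
\end{equation}
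By the silhouette we mean the curve $\Gamma$ given by $\Phi(b)=\psi(\chi)$. Its higher-order images are given by $\Phi(b)=\psi(\chi)+n\pi$, $n\ge1$. In the face-on and edge-on limits $\Gamma$ bounds a disk and a half-disk, and so carries only one number. This is why we exclude those two inclinations.

Taking cotangents, we write the equation of $\Gamma$ as
\begin{equation}
G(\alpha^2+\beta^2)=\beta\tan\theta_o,\qquad G(b^2)\equiv-b\cot\Phi(b),\qquad b<\asil .
\label{Geq}
\end{equation}
We now show that $G$ is increasing and convex for every metric of our class.

Since $V$ is integrable, Eq.~(\ref{Phi}) defines a holomorphic function on the complex $b$ plane cut along the real half-lines $|b|\ge\ash$. The identities
\[
f(z)=\frac1\pi\int_0^\pi\frac{z\,d\vartheta}{1-z\cos\vartheta},\qquad
\operatorname{Im}\frac{z}{1-z\cos\vartheta}=\frac{\operatorname{Im}z}{|1-z\cos\vartheta|^2}
\]
show that $\Phi$ maps the upper half-plane into itself. So does $-\cot$, and hence so does $P(b)=-\cot\Phi(b)$. By the Herglotz--Nevanlinna theorem \cite{Donoghue}, such a function has a unique representation
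\[
P(b)=c_0+c_1b+\int_{\mathbb R}\left(\frac1{\tau-b}-\frac{\tau}{1+\tau^2}\right)d\sigma(\tau),
\]
where $c_0$ is real, $c_1\ge0$, and $\sigma$ is a positive measure with $\int d\sigma/(1+\tau^2)<\infty$. The measure vanishes on intervals across which $P$ continues analytically with real values, and has an atom at each real pole.

The symmetry $P(-\bar b)=-\overline{P(b)}$ makes $\sigma$ even and $c_0=0$. In $(-\asil,\asil)$ the measure consists of one atom $\sigma_0>0$ at the origin, and there are further atoms at $\pm\asil$. Multiplying by $b$ and setting $w=b^2$, we obtain
\begin{equation}
G(w)=c_1w-\sigma_0+\int_{[\asil,\infty)}\frac{2w}{\tau^2-w}\,d\sigma(\tau).
\end{equation}
Thus $G$ is analytic for all real $w<\asil^2$, with
\begin{equation}
G'=c_1+\int\frac{2\tau^2\,d\sigma}{(\tau^2-w)^2}>0,\qquad
G''=\int\frac{4\tau^2\,d\sigma}{(\tau^2-w)^3}>0,
\end{equation}
and $G\to+\infty$ as $w\to\asil^2$. For negative $w$ we put $b=is$ with $s>0$, which gives
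\begin{equation}
G(-s^2)=-s\coth F(s),\qquad
F(s)=\int_0^\infty\frac{sV\,dx}{\sqrt{1+s^2V^2}}=\int_0^\infty\frac{s\,D(v)\,dv}{(1+s^2v^2)^{3/2}} .
\label{F}
\end{equation}
Hence $G\to-\infty$ as $w\to-\infty$. The inverse $W=G^{-1}$ is therefore analytic on the whole real line, with $W'>0$, $W''<0$ and $W(0)>0$. Equation~(\ref{Geq}) becomes
\begin{equation}
\alpha^2=H(\beta),\qquad H(\beta)\equiv W(\beta\tan\theta_o)-\beta^2 .
\label{H}
\end{equation}
The analytic function $\alpha^2-H(\beta)$ is negative at the origin, and the eigenvalues of its Hessian are at least $2$. Its zero set $\Gamma$ is thus a closed analytic curve of positive curvature.

The function $H$ is analytic for all real $\beta$, so the visible curve determines its behavior at infinity. In one direction,
\begin{equation}
H(\beta)=-\beta^2+\asil^2+o(1),\qquad\beta\to+\infty .
\label{Hplus}
\end{equation}
For the other direction we expand $F$. The remainder in Eq.~(\ref{Dsmall}) is $O(v^2)$ at small $v$ and $O(v)$ at large $v$, so it is bounded by a constant times $v^{3/2}$ for all $v>0$. The integrals of $1$, $y$ and $\ln y$ against $(1+y^2)^{-3/2}dy$ over $(0,\infty)$ equal $1$, $1$ and $-\ln2$, and that of $y^{3/2}$ is finite. Substituting $y=sv$ in Eq.~(\ref{F}), we find
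\begin{equation}
F(s)=\ln\frac{2s}{\rho}-\frac{2\Ms}{s}+O(s^{-3/2}).
\end{equation}
For large negative $\beta$, define $s$ by $\beta\tan\theta_o=-s\coth F(s)$. Then $s=|\beta|\tan\theta_o+O(|\beta|^{-1})$ and
\[
H=-s^2-\beta^2=-\frac{\beta^2}{\cos^2\theta_o}+\frac{s^2}{\sinh^2F(s)} .
\]
It follows that
\begin{equation}
H(\beta)=-\frac{\beta^2}{\cos^2\theta_o}+\rho^2+\frac{4\Ms\rho^2\cot\theta_o}{|\beta|}+O(|\beta|^{-3/2}),\qquad\beta\to-\infty .
\label{Hminus}
\end{equation}
The first two terms describe the projection of a circle of radius $\rho$ in flat space. The third contains $\Ms$.

Finally we find the symmetries of $\Gamma$. Each of them fixes the centroid $(0,p)$ of the enclosed region. If there were one besides the identity and the mirror $\alpha\to-\alpha$, there would be a nontrivial rotation about the centroid. On $\Gamma$ the squared distance from the centroid is $W(\beta\tan\theta_o)-2p\beta+p^2$. This is strictly concave in $\beta$, so at most two points of $\Gamma$ are farthest from the centroid. The rotation permutes these points and must be a half-turn. Then $H(2p-\beta)=H(\beta)$ on an interval, and by analyticity everywhere. This contradicts the unequal leading terms of Eqs.~(\ref{Hplus}) and (\ref{Hminus}). We have proved the following.

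\begin{result}\label{r:shape}
For every throat or horizon of type (i) or (ii) and every $0<\theta_o<\pi/2$, the silhouette is a strictly convex analytic oval. Its only nontrivial symmetry is the mirror $\alpha\to-\alpha$. In particular, it is never an ellipse.
\end{result}

\subsection{Equal silhouettes and the mass relation}
\label{sec:mass}

Consider two objects seen at inclinations $\theta_1,\theta_2\in(0,\pi/2)$. Suppose that $\Gamma_1$ and $T\Gamma_2$ have infinitely many common points, where $T$ is an isometry of the celestial plane. The analytic function $\alpha^2-H_1(\beta)$ then has infinitely many zeros on the closed analytic curve $T\Gamma_2$, and so vanishes on it. Hence $T\Gamma_2=\Gamma_1$.

By Result~\ref{r:shape}, $T$ maps the axis $\alpha=0$ to itself. Thus $T(\alpha,\beta)=(\pm\alpha,\epsilon\beta+d)$ with $\epsilon=\pm1$, and by analyticity
\begin{equation}
H_2(\beta)=H_1(\epsilon\beta+d)\quad\text{for all real }\beta .
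\end{equation}
Let $\beta\to+\infty$ and use Eqs.~(\ref{Hplus}) and (\ref{Hminus}). The choice $\epsilon=-1$ would require $\cos^2\theta_1=1$, so $\epsilon=1$. The terms linear in $\beta$ then give $d=0$. Letting $\beta\to-\infty$ gives $\theta_1=\theta_2$. Therefore $W_1=W_2$, and $\Phi_1=\Phi_2$ near $b=0$.

By Eq.~(\ref{PhiD}), the Taylor coefficient of $b^{2n+1}$ in $\Phi$ is a fixed positive multiple of $\int v^{2n}D(v)\,dv$. So the integrable, compactly supported function $D_1-D_2$ is orthogonal to all polynomials in $v^2$. These are dense among continuous functions on any interval $[0,v_0]$. Hence $D_1=D_2$ almost everywhere, and then everywhere by right continuity. Conversely, $D$ determines $\ash$ through its support and $\Phi$ through Eq.~(\ref{PhiD}).

\begin{result}\label{r:class}
Two silhouettes have infinitely many common points, after some isometry of the celestial plane, if and only if $\theta_1=\theta_2$ and $D_1=D_2$. The isometry is then the identity or the mirror. The two objects have the same shadow, and the same silhouettes of all orders at every inclination.
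\end{result}

Comparing the expansions (\ref{Dsmall}) of $D_1$ and $D_2$, we reach the main conclusion.

\begin{result}\label{r:mass}
Any arc of the silhouette determines $\rho$ and $\Ms$. If the silhouettes of a wormhole and a black hole have infinitely many common points after some isometry, their lensing masses obey Eq.~(\ref{main}) and are therefore different. For a Schwarzschild black hole of mass $M$, where $\kappa=1/(4M)$, the wormhole must have
\begin{equation}
\rho=\frac M2,\qquad m+m_A=6M .
\label{schw}
\end{equation}
\end{result}

Thus $m=3M$ if $m_A=m$, and $m=6M$ if $m_A=0$. No choice of the parameters $a,\lambda,u_0$ in Ref.~\cite{IS} gives even an arc of the Schwarzschild silhouette at equal mass. Result~\ref{r:mass} also says that the exact silhouette and the lensing mass decide the nature of the object. It has a horizon precisely when $\Ms>m_L$, and then $1/\kappa=2(\Ms-m_L)$.

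The two excluded cases do not offer a way around this. First, let the horizon be degenerate, so that $x$ covers the real line and $V$ is integrable and vanishes at both ends. The derivation of Eq.~(\ref{H}) is unchanged. The half-line $x<0$ adds to $F(s)$ a term that diverges as $s\to\infty$, so $H+\beta^2/\cos^2\theta_o\to0$ as $\beta\to-\infty$. The argument leading to $H_1=H_2$ used only the boundedness of this quantity. Since its limit for a throat is $\rho^2>0$, no wormhole of type (i) shares an arc with such a black hole, whatever its mass.

Second, if $N'(0)<0$ at a throat, $\Phi$ may be bounded and $\Gamma$ need not close. For images with the same inclination, center and orientation, a common arc still gives $\Phi_1=\Phi_2$ on an interval, and so near $b=0$. The moment argument and Eq.~(\ref{Dsmall}) do not use the sign of $N'(0)$, and Eq.~(\ref{main}) follows as before.

\subsection{Energy shift of an accretion disk}
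\label{sec:shift}

The silhouette is blind to rearrangements of $V(x)$. It is also blind to conformal rescalings of the metric, which preserve $x$ and $V$. We now show that the energy shift removes both ambiguities.

Let a stationary, axisymmetric equatorial flow fill $0<u<u_d$, with smooth four-velocity $(U^t,U^u,0,U^\phi)$. We do not assume that it is geodesic. We assume only that $\omega\equiv U^\phi$ satisfies $d\omega/du\ne0$. The plunging flow of Ref.~\cite{IS}, with $\omega\propto r^{-2}$ and $r'>0$, has this property. The data are the values of the ratio $g$ of observed to emitted photon energy in the direct image, inside the circle $b<\ash$. The inclination and the center are known from Result~\ref{r:class}.

These rays have no turning points. They are emitted at $x=\xi(b,\psi)$, where
\begin{equation}
\int_\xi^\infty f(bV)\,dx=\psi,\qquad
\left(\frac{\partial\xi}{\partial\psi}\right)_b=-\frac1{f(bV(\xi))} .
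\label{xi}
\end{equation}
By Eq.~(\ref{psi}), $(b,\psi)$ are coordinates on the half-image $\alpha>0$, with $|\psi-\pi/2|<\theta_o$. The function $\xi$ increases with $b$ and decreases with $\psi$. Its values fill the interval $0<\xi<x_*$, where $x_*$ is the smaller of $x(u_d)$ and $\lim_{b\to\ash}\xi(b,\pi/2-\theta_o)$.

At emission the photon has $p_t=-1$, $p_\phi=-\alpha\sin\theta_o$ and $p_u=N^{-1}\sqrt{1-b^2V^2}$. Hence
\begin{equation}
\frac1g=-p_\mu U^\mu=A+B\sqrt{1-b^2V^2}+\omega\,\alpha\sin\theta_o,\qquad A=U^t,\quad B=-\frac{U^u}{N},
\label{g}
\end{equation}
with all functions taken at $\xi$. Mirror points have the same $\xi$, so the odd part of $1/g$ measures $\omega$ at the point of emission:
\begin{equation}
\hat\omega(b,\psi)\equiv\frac{g^{-1}(\alpha,\beta)-g^{-1}(-\alpha,\beta)}{2\alpha\sin\theta_o}=\omega(\xi).
\end{equation}
The level curves of $\hat\omega$ are thus the images of the circles $u=\text{const}$. Since $\partial_\psi\xi\ne0$, each of them contains points with different values $b_1,b_2$ of $b$.

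Put $J=(\partial\hat\omega/\partial\psi)_b$ and $\omega_x=d\omega/dx$. By Eq.~(\ref{xi}), $J=-\omega_x/f(bV)$, so $b^2J^2=\omega_x^2(V^{-2}-b^2)$. Two points of one level curve give
\begin{equation}
\omega_x^2=\frac{b_1^2J_1^2-b_2^2J_2^2}{b_2^2-b_1^2},\qquad
\frac1{V^2}=b_1^2\left(1+\frac{J_1^2}{\omega_x^2}\right),
\label{inv1}
\end{equation}
and the sign of $\omega_x$ is opposite to that of $J$. The even part of Eq.~(\ref{g}) at the same two points is a nonsingular linear system for $A$ and $B$. The normalization $U_\mu U^\mu=-1$ then supplies the conformal factor:
\begin{equation}
\frac1{N^2}=A^2-B^2-\frac{\omega^2}{V^2},\qquad r=\frac NV,\qquad du=\frac{r\,d\omega}{\omega_x},
\label{inv2}
\end{equation}
where $u\to0$ at the silhouette.

\begin{result}\label{r:shift}
The energy shift in one inclined image determines $N(u)$, $r(u)$ and the four-velocity of the flow throughout $0<x<x_*$, by Eqs.~(\ref{inv1}) and (\ref{inv2}).
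\end{result}

This inversion needs one derivative of the data and no analytic continuation once $\theta_o$ and the center are known. Its range is large at high inclination. For the Schwarzschild metric, $f(bV)\,dx\ge b\,dr/r^2$, so the rays used reach at least $r=3\sqrt3M/(\pi/2-\theta_o)$. At the inclination $84.24^\circ$ of Ref.~\cite{IS} this exceeds $51M$.

\section{Wormholes with a black hole silhouette}
\label{sec:twins}

\subsection{Preliminary considerations: rearranging the potential}

We now show that Eq.~(\ref{main}) is attained by smooth wormholes. Take a black hole of type (ii) whose potential has one critical point, a nondegenerate maximum $V_0=V(x_0)$. Let $D$, $\rho$ and $\Ms$ refer to this black hole.

The function $y=\operatorname{sgn}(x-x_0)\sqrt{V_0-V(x)}$ is a smooth diffeomorphism of $(0,\infty)$ onto $(-\sqrt{V_0},\sqrt{V_0})$. Denote its inverse by $X(y)$. The map $y\mapsto X(y)-X(-y)$ is an odd diffeomorphism onto the real line, and it equals $D(V_0-y^2)$ for $y\ge0$. Denote its inverse by $Y(x)$ and set
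\begin{equation}
V_*(x)=V_0-Y^2(x).
\end{equation}
This function is smooth, positive, even, and strictly decreasing for $x>0$. It satisfies $D(V_*(x))=x$ for $x\ge0$, so its distribution function is $D$. Inverting Eq.~(\ref{Dsmall}) gives
\begin{equation}
1/V_*=\rho e^x+2\Ms+O(e^{-x}).
\label{Vstarinf}
\end{equation}

By a throat profile we mean a smooth positive function $r(u)$ on the real line, minimal at $u=0$, which tends to infinity and obeys the second condition (\ref{flat}) as $u\to+\infty$. The rescaling $r(u)\to c\,r(u/c)$ multiplies its isotropic radius by $c$, so we can make that radius equal to $\rho$. Now define
\begin{equation}
N(u)=r(u)\,V_*\bigl(x(u)\bigr).
\label{twin}
\end{equation}
This function is smooth and positive on both sides of the throat, $N'(0)=0$, and $N$ is even if $r$ is. By Eqs.~(\ref{Vinf}) and (\ref{Vstarinf}) it obeys the first condition (\ref{flat}) with $m=2\Ms-m_A$. A nonincreasing potential is fixed by its distribution function, since $\{V>v\}=[0,D(v))$. Result~\ref{r:class} now gives the following.

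\begin{result}\label{r:twin}
For such a black hole and any throat profile scaled to the same $\rho$, the wormhole (\ref{twin}) has exactly the shadow of the black hole and its silhouettes of all orders, at every inclination. It is the only wormhole with this profile and these silhouettes for which $N/r$ is nonincreasing at $u\ge0$.
\end{result}

\subsection{Metric functions for the Schwarzschild silhouette}

The Schwarzschild metric has $r=2M\cosh^2(x/2)$ and $N=\tanh(x/2)$, so $2MV=N-N^3$. The two roots $N_-<N_+$ of $N-N^3=2Mv$ in $(0,1)$ satisfy
\[
N_+^2+N_+N_-+N_-^2=1,\qquad 2Mv=N_+N_-(N_++N_-).
\]
In terms of $q=N_+-N_-$ we have $N_+N_-=(1-q^2)/3$ and $(N_++N_-)^2=(4-q^2)/3$. The subtraction formula for $\tanh$ gives $\tanh(D/2)=q/(1-N_+N_-)$. Hence
\begin{equation}
V_*=\frac{(1-q^2)\sqrt{4-q^2}}{6\sqrt3\,M},\qquad
\tanh\frac x2=\frac{3q}{2+q^2},\qquad
dx=\frac{6(2-q^2)\,dq}{(1-q^2)(4-q^2)},
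\label{Vstar}
\end{equation}
where $-1<q<1$ covers both sides of the throat. As a check,
\[
\int_0^\infty V_*\,dx=\frac{1}{2\sqrt3\,M}\Bigl[q\sqrt{4-q^2}\Bigr]_0^1=\frac1{2M},
\]
which is the Schwarzschild value $\Phi'(0)=\int_{2M}^\infty dr/r^2$.

The choice $r=1/V_*-3M$ gives an elementary metric:
\begin{equation}
ds^2=-\frac{r^2\,dt^2}{(r+3M)^2}+r^2\left[\frac{36(2-q^2)^2\,dq^2}{(1-q^2)^2(4-q^2)^2}+d\Omega^2\right],\qquad
r=\frac{6\sqrt3\,M}{(1-q^2)\sqrt{4-q^2}}-3M .
\label{explicit}
\end{equation}
It describes an analytic, reflection-symmetric wormhole. Its throat $q=0$ has radius $3(\sqrt3-1)M$ and is its only photon sphere. Since $e^{-x}/V_*$ is analytic in $e^{-x}$ near $q=1$, the expansion $r=\frac12Me^x+3M+O(e^{-x})$ may be differentiated. This gives $r'=r^{-1}dr/dx=1-3M/r+O(r^{-2})$. The wormhole (\ref{explicit}) therefore has $m=m_A=3M$, while its shadow and silhouettes are those of a Schwarzschild black hole of mass $M$.

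Result~\ref{r:twin} applies equally to the long-throat profile $r=u\coth(u/\lambda)-\lambda+a$ used in Ref.~\cite{IS}. For all $a,\lambda>0$, Eqs.~(\ref{twin}) and (\ref{Vstar}) with $M=2\rho$ give a wormhole with the Schwarzschild silhouette and $m=6M$. The silhouette alone thus puts no bound on the relative throat length $\lambda/a$.

\subsection{Shadow and silhouette at equal mass}

Result~\ref{r:mass} assumes infinitely many common points. We show that no fixed finite number would suffice. Fix any throat profile, any real $m$ and any $M>0$, with no relation among them. Let $\Phi_S$ be the Schwarzschild angle, let $V_*$ be given by Eq.~(\ref{Vstar}), and choose $0<b_1<\dots<b_n<3\sqrt3M$.

The functions $K_j(x)=b_j(1-b_j^2V_*^2)^{-3/2}$ are linearly independent on $1<x<2$. Indeed, a linear relation would hold on an interval of values of $V_*$. It would continue analytically up to the singularity of the term with the largest $b_j$ present, which no other term can cancel. We can therefore choose smooth functions $h_i$, compactly supported in $(1,2)$, with $\int K_jh_i\,dx=\delta_{ij}$.

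Let $\zeta$ be a smooth function increasing from $0$ at $x\le0$ to $1$ at $x\ge1$. For $x_1>2$ and $x\ge0$, put
\begin{equation}
V=V_*+\sum_{i=1}^n\eta_ih_i+\zeta(x-x_1)\left(\frac{e^{-m/r}}{r}-V_*\right),
\end{equation}
extend $V$ evenly in $x$, and set $N=rV$. At large $u$ we have $N=e^{-m/r}$, so the Keplerian mass is $m$. The two corrections to $V_*$ have disjoint supports, and therefore
\[
\Phi(b_j)-\Phi_S(b_j)=S_j(\eta)+\delta_j(x_1).
\]
Here $S$ is smooth near $\eta=0$ and independent of $x_1$, with $S(0)=0$ and $\partial S_j/\partial\eta_i(0)=\delta_{ij}$. Also $\delta_j=O(e^{-x_1})$, because $V_*$ and $1/r$ are both $O(e^{-x})$.

For large $x_1$ the inverse function theorem gives $\eta=O(e^{-x_1})$ with $S(\eta)=-\delta$. The resulting $V$ is positive and still has its maximum $1/(3\sqrt3M)$ at the throat. Moreover, $V-V_*$ is supported where $bV$ and $bV_*$ stay away from $1$, and $\int|V-V_*|\,dx=O(e^{-x_1})$. Hence $\Phi-\Phi_S=O(e^{-x_1})$ uniformly for $b<3\sqrt3M$. Since $\Phi_S'\ge1/(2M)$, the same estimate holds for the difference of the inverse functions.

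\begin{result}\label{r:finite}
For every throat profile and all $m$ and $M>0$, there is a wormhole of Keplerian mass $m$ and shadow radius $3\sqrt3M$ whose silhouette passes through any prescribed finite set of points of the Schwarzschild silhouette of mass $M$. The two curves can also be made arbitrarily close.
\end{result}

Taking $m=M$ and including the Schwarzschild value of $\asil$ among the $b_j$, we match both radii of Ref.~\cite{IS} simultaneously, for every throat profile.

\subsection{Images of an accretion disk}

By Result~\ref{r:shift}, none of these wormholes reproduces the energy shift of a black hole disk, even if the flow is adjusted within the class of Sec.~\ref{sec:shift}. For the metric (\ref{explicit}), Eq.~(\ref{inv2}) returns $N\to1-1/\sqrt3$ at the silhouette, whereas for a black hole it returns $N\to0$.

This test uses the distribution of $g$ over the image. The peak value of $g$, emphasized in Ref.~\cite{IS}, does not separate the examples considered there. On the Schwarzschild circular orbit $r=6M$, Eq.~(\ref{g}) reads
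\begin{equation}
g=\frac1{\sqrt2}\left(1+\frac{\alpha\sin\theta_o}{6\sqrt6\,M}\right)^{-1}.
\end{equation}
At $\theta_o=84.24^\circ$ and the extreme value $\alpha\approx-7.4M$ listed in Table~I of that paper, this gives $g\approx1.4$ instead of the tabulated $0.742$. The wormhole maxima in the same table range from $1.31$ to $1.45$.

\section{Conclusions}
\label{sec:concl}

We have found exactly what the silhouette of a static, spherically symmetric object records: the inclination of the observer, and the distribution of $N/r$ with respect to $du/r$. A horizon enters this distribution in the same way as an extra lensing mass $1/(2\kappa)$. A wormhole with any throat profile can therefore copy a Schwarzschild silhouette exactly, but only if its lensing mass is three times that of the black hole.

The mass relation is a statement about exact curves. It rests on analytic continuation, and Result~\ref{r:finite} shows that it cannot be tested at finite resolution without further restrictions on the metric. The convexity of the silhouette and the inversion formulas (\ref{inv1}) and (\ref{inv2}) involve only the visible image, although the latter require a resolved map of the energy shift. Our results assume a thin equatorial disk reaching the throat or horizon. Rotating objects and thick disks are not covered.

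\end{document}
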